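\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ld}{\mathrm{Ld}}
\newcommand{\St}{\mathrm{St}}

\title{Tight I/O Bounds for Pivoted Matrix Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conventional factorization of a dense $n\times n$ matrix moves $\Omega(n^3/\sqrt S)$ words between slow memory and a fast memory of size $S$, whatever pivoting it uses. Whether this bound can be attained has remained open for the standard rules that choose the next column from the data.

We settle this question for programs that reorder, delay or repeat the operations of the textbook algorithm, even adaptively and at random. Pivoted Cholesky and the Bunch--Kaufman factorization have I/O complexity
\[
\Theta\left(n^3/\sqrt S+\min\{n^{5/2},\,n^4/S\}\right),
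\]
and the lower bound also holds for rook pivoting. Enlarging the fast memory from $n$ to $n^{3/2}$ words therefore gains only a constant factor. The best cache-oblivious program loses a factor $\Theta(n^{1/3})$. Complete pivoting and column-pivoted QR admit no asymptotic data reuse in this class of programs.

Outside this class, we show that floating-point elimination with complete pivoting can be reproduced exactly with $O(n^3w^{2/3}/S^{1/6})$ transfers of $w$-bit words, at the price of more arithmetic.
\end{abstract}

\section{Introduction}

The running time of a matrix factorization often depends more on the data it moves than on the arithmetic it performs. The usual remedy is to reorder the operations so that each word brought into fast memory is used many times. Lower bounds tell us how much such a reordering can achieve.

Ballard, Demmel, Holtz and Schwartz~\cite{BDHS} proved that every reordering of the LU, Cholesky or $LDL^T$ factorization moves $\Omega(n^3/\sqrt S)$ words, with any kind of pivoting. They asked when their bounds can be attained~\cite[Section~6]{BDHS}. The answer is positive without pivoting. It is also positive for partial pivoting, up to an additive $O(n^2\log n)$~\cite{Toledo}, because the columns are then eliminated in an order known beforehand.

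The other standard rules select the next column from the data. They include diagonal pivoting for Cholesky, the Bunch--Kaufman rule for symmetric indefinite matrices, rook and complete pivoting for LU, and column pivoting for QR. The known communication-optimal alternatives to these rules choose different pivots. To our knowledge, it was open whether this change is necessary. One difficulty is that the dependency graph is revealed only as the computation proceeds. Once its pivot order is known, pivoted Cholesky is an ordinary Cholesky factorization and can be tiled optimally. A stronger bound must therefore account for what the program does not yet know.

\paragraph{Contributions} We study \emph{classical programs}. They perform the operations of the textbook algorithm in any order, may recompute or skip intermediate results, and may branch on computed values and on random bits. Let
\[
\Phi(n,S)=\frac{n^3}{\sqrt S}+\min\left\{n^{5/2},\frac{n^4}{S}\right\}.
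\]
\begin{itemize}
\item Pivoted Cholesky and Bunch--Kaufman have I/O complexity $\Theta(\Phi)$, and rook pivoting needs $\Omega(\Phi)$. For the first two, the bound of~\cite{BDHS} is attainable exactly when $S=O(n)$ or $S=\Omega(n^2)$ (Theorem~\ref{thm:main}).
\item For these two factorizations, every cache-oblivious classical program loses a factor $\Omega(n^{1/3})$ at some memory size, and this is tight (Theorem~\ref{thm:obl}).
\item Complete pivoting has I/O complexity $\Theta(n^3)$, and column-pivoted QR of an $m\times n$ matrix has I/O complexity $\Theta(mn^2)$, until a constant fraction of the matrix fits in fast memory (Theorems~\ref{thm:cp} and~\ref{thm:qr}).
\item A non-classical algorithm reproduces floating-point elimination with complete pivoting using $O(n^3w^{2/3}/S^{1/6})$ transfers (Theorem~\ref{thm:fp}). We know of no earlier worst-case saving polynomial in $S$ that keeps the same pivots.
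\end{itemize}
The lower bounds are in exact arithmetic. They do not cover Strassen-like multiplication, sketching, or elimination with tentative pivots that are later withdrawn.

\paragraph{Outline} Section~\ref{sec:bg} defines the model. Section~\ref{sec:pattern} constructs inputs on which each pivot stays hidden until much of the preceding column has been computed. Section~\ref{sec:proof} derives a trade-off between loads and stores. Section~\ref{sec:bounds} gives the bounds for each factorization, and Section~\ref{sec:rel} reviews related work. The algorithms are in Appendix~\ref{sec:app}.

\section{Background - Pivoted elimination and classical programs}
\label{sec:bg}

\paragraph{Memory model} As in~\cite{HK}, operations take place in a fast memory of $S$ words, initially empty. The input and the output reside in an unbounded slow memory. The \emph{I/O cost} of a run is its number of loads and stores. Throughout, $n$ and $S$ exceed a suitable absolute constant.

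\paragraph{Elimination} Rows and columns keep their original indices. Let $A^{(1)}=A$. Step $k$ selects a pivot $(p_k,q_k)$ among the \emph{active} rows and columns, which are those not selected earlier, and sets
\[
u_{kj}=a^{(k)}_{p_kj},\qquad
\ell_{ik}=a^{(k)}_{iq_k}/a^{(k)}_{p_kq_k},\qquad
a^{(k+1)}_{ij}=a^{(k)}_{ij}-\ell_{ik}u_{kj}.
\]
The following rules are applied to $A^{(k)}$.
\begin{itemize}
\item \emph{Diagonal pivoting}, for positive definite $A$, takes the largest diagonal entry.
\item \emph{Complete pivoting} takes an entry of largest magnitude.
\item \emph{Rook pivoting} takes an entry whose magnitude is largest in both its row and its column.
\item \emph{Bunch--Kaufman pivoting}~\cite{BK}, for symmetric $A$, starts from the first active index $f$. Let $\lambda=|a_{rf}|$ be the largest off-diagonal magnitude in column $f$, let $\mu$ be the largest one in column $r$, and let $\alpha=(1+\sqrt{17})/8\approx0.64$. The pivot is $(f,f)$ if $|a_{ff}|\ge\alpha\lambda$ or $|a_{ff}|\mu\ge\alpha\lambda^2$. Otherwise it is $(r,r)$ if $|a_{rr}|\ge\alpha\mu$, and the $2\times2$ block on $\{f,r\}$ if not.
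\end{itemize}
Our hard inputs never produce a $2\times2$ pivot, so we do not restrict how a program handles one.

\paragraph{Classical programs} A matrix position $(i,j)$ is called a \emph{cell}. Every word belongs to a cell and is a formal expression of one of two kinds.
\begin{itemize}
\item A \emph{sum word} is $\gamma_0a_{ij}+\sum_k\gamma_k\ell_{ik}u_{kj}$, with coefficients in $\{-1,0,1\}$. It \emph{contains} the terms whose coefficient is nonzero. The inputs are the words $a_{ij}$.
\item A \emph{factor word}, for a cell in the pivot row or column of step $k$, is $a^{(k)}_{ij}$ divided by $1$, by the pivot, or (for Cholesky) by the square root of the pivot.
\end{itemize}
A word exists from its creation until the program deletes it, and meanwhile it is held in at least one of the two memories. Besides copying and deleting words, a program has the following operations, whose operands must be in fast memory.
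\begin{itemize}
\item \textbf{Commit:} name the next pivot. This choice is final.
\item \textbf{Add:} form a sum word as the sum or difference of two sum words of the same cell.
\item \textbf{Finish:} for a cell in the pivot row or column of a committed step $k$, turn $a_{ij}-\sum_{s<k}\ell_{is}u_{sj}$ into a factor word, or rescale a factor word.
\item \textbf{Multiply:} from factor words of the cells $(i,q_k)$ and $(p_k,j)$, form the word $\ell_{ik}u_{kj}$ of the cell $(i,j)$.
\item \textbf{Inspect:} choose a linear combination $\Lambda$ of distinct words, with integer coefficients of magnitude at most $H$, and receive some number $v$ with $|\Lambda-v|\le\eta|v|$.
\end{itemize}
The program fixes $H\ge1$ and $0<\eta<1$ in advance, and they may depend on the problem size. An inspection gives the sign of $\Lambda$ exactly and its value to any prescribed relative accuracy. Exact comparisons are thus allowed, and so is any test on rounded values. The control of the program has unlimited private memory, unlimited computing power and random bits, all free of charge.

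An input is \emph{unambiguous} if the pivot selected at each step is unchanged when the entries of $A^{(k)}$ are perturbed by up to $1\%$. A program is \emph{correct} if, on every unambiguous input and for all valid answers to its inspections, it commits the right pivots and finishes every cell with probability at least $2/3$. We stop a run at its first wrong commitment. The \emph{I/O complexity} is the least worst-case expected I/O cost of a correct program.

This class contains the left-looking, right-looking, blocked and recursive orderings, as well as lazy variants that update only promising candidates. On symmetric inputs with diagonal pivots we identify the cells $(i,j)$ and $(j,i)$, and write $\{i,j\}$. This can only help the program.

\paragraph{Counting loads} A word is \emph{anchored} if it is a factor word or a sum word with $\gamma_0\ne0$. The next lemma lets us allow recomputation.

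\begin{lemma}[Anchored words]\label{lem:anchor}
If anchored words of $N$ distinct cells appear in fast memory during a time interval, then the interval contains at least $N-S$ loads.
\end{lemma}
\begin{proof}
An operation that creates an anchored word has an anchored operand of the same cell. The first anchored word of each of the $N$ cells was therefore present at the start of the interval, or was loaded.
\end{proof}

\section{The hidden pivot pattern}
\label{sec:pattern}

\subsection{Intuition of the pattern}

Consider pivoted Cholesky. Each step computes a column of the factor, reduces the updated diagonal to a single index, and broadcasts that index to select the next column. For fixed dependency graphs, Eyraud-Dubois et al.~\cite{EILR} showed that such an alternation of reductions and broadcasts forces a whole slice of the computation to be executed between two narrow points. Lemma~\ref{lem:search} below establishes this property for adaptive programs. Here the program is, in addition, unable to tell which slice comes next.

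Suppose that $b$ columns have just been computed. The program can apply them to most of the remaining matrix, which takes about $n^2$ stores. It can also wait and apply them to each column when that column is selected. If $nb\gg S$, this takes about $nb$ loads per step, or $nb^2$ loads over the next $b$ steps. The two costs meet at $b=\sqrt n$, which suggests a total of $n^{5/2}$. To prove this, we need inputs on which future pivots cannot be predicted.

\subsection{Hard inputs - formal definition}

Fix numbers $\xi_{ik}\in(1/4,1/2)$ that are algebraically independent over $\mathbb Q$. Let $\delta_1,\dots,\delta_n$ be squares of positive rationals, chosen below, with $\delta_{k+1}\le10^{-4}\delta_k$. For a permutation $p=(p_1,\dots,p_n)$, define
\[
x_k(i)=\begin{cases}0&\text{if }i\in\{p_1,\dots,p_{k-1}\},\\1&\text{if }i=p_k,\\ \xi_{ik}&\text{otherwise,}\end{cases}
\qquad\qquad A_p=\sum_{k=1}^n\delta_kx_kx_k^T.
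\]
The vectors $x_k$ are linearly independent, so $A_p$ is positive definite.

\begin{lemma}[Pivots of $A_p$]\label{lem:piv}
For each of the four rules, $A_p$ is unambiguous and its $k$-th pivot is $(p_k,p_k)$. For $i,j$ active after step $k$, we have $\ell_{ik}=\xi_{ik}$ and $u_{kj}=\delta_k\xi_{jk}$.
\end{lemma}
\begin{proof}
Assume inductively that $A^{(k)}=\sum_{s\ge k}\delta_sx_sx_s^T$. Even after a perturbation of $1\%$, each active entry is within $2\%$ of $\delta_kx_k(i)x_k(j)$. The largest entry of every column is then in row $p_k$, and the largest entry of every row is in column $p_k$. This settles the first three rules.

Bunch--Kaufman accepts $f$ at once if $f=p_k$. Otherwise $r=p_k$ and, up to these errors, $a_{ff}=\delta_k\xi_{fk}^2$, $\lambda=\delta_k\xi_{fk}$, $\mu\le\delta_k/2$ and $a_{rr}=\delta_k$. Since $\frac12(1.02/0.98)^2<\alpha$, both tests for $f$ fail and the test for $r$ succeeds.

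Column $p_k$ of $A^{(k)}$ is exactly $\delta_kx_k$. This gives the factors, and shows that step $k$ subtracts $\delta_kx_kx_k^T$.
\end{proof}

\emph{Phase $t$} of a run is the period between its $t$-th and $(t+1)$-th commitments. For $t\ge1$, an index $i\notin\{p_1,\dots,p_t\}$ becomes \emph{exposed} in phase $t$ when a factor word of the cell $\{i,p_t\}$ is created.

\begin{lemma}[What inspections reveal]\label{lem:info}
Given $n$, $H$ and $\eta$, there are scales $\delta_k$ and valid answers with the following property. In phase $0$, the answer to $\Lambda$ is determined by the expression $\Lambda$ and by $p_1$. In phase $t\ge1$, it is determined by the expression $\Lambda$, by $p_1,\dots,p_t$, and by which exposed index, if any, equals $p_{t+1}$.
\end{lemma}
\begin{proof}
In phase $t$, let $\gamma_{ij}$ be the total coefficient of $a_{ij}$ in $\Lambda$. Let $\Gamma(z)=\sum\gamma_{ij}z(i)z(j)$, where the sum is over the cells with both indices active after step $t$. By Lemma~\ref{lem:piv},
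\[
\Lambda=\Lambda_0+\sum_{s>t}\delta_s\Gamma(x_s).
\]
Here $\Lambda_0$ is a polynomial with rational coefficients in the $\xi_{ik}$ with $k\le t$. It is determined by $\Lambda$, $p_1,\dots,p_t$ and $\delta_1,\dots,\delta_t$. We answer
\[
v=\Lambda_0\ \text{ if $\Lambda_0\ne0$ or $\Gamma=0$},\qquad v=\delta_{t+1}\Gamma(x_{t+1})\ \text{ otherwise.}
\]

\emph{The answers are valid.} If $\Gamma=0$, the answer is exact. A nonzero quadratic form remains a nonzero polynomial when one variable is set to $1$. By algebraic independence, $\Gamma\ne0$ thus implies $\Gamma(x_{t+1})\ne0$, and so $v\ne0$.

There are finitely many choices of $p$ and $\Lambda$. Hence $|\Gamma(x_s)|\le G$ for some $G$ that does not depend on the scales. Put $\delta_1=1$. Given $\delta_1,\dots,\delta_t$, consider the finitely many nonzero values $v$ of $\Lambda_0$ in phase $t$ and of $\delta_t\Gamma(x_t)$ in phase $t-1$. Choose $\delta_{t+1}$ so small that $2G\delta_{t+1}\le\eta|v|$ for all of them. The terms omitted from each answer $v$ then have total magnitude at most $\eta|v|$.

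\emph{The answers have the stated property.} Only the case $t\ge1$ and $\Lambda_0=0$ needs an argument. Let $\gamma'_{ij}$ be the total coefficient of $\ell_{it}u_{tj}$ in $\Lambda$. The coefficient of $\xi_{it}\xi_{jt}$ in $\Lambda_0$ is $\delta_t(\gamma_{ij}+\gamma'_{ij})$, and it vanishes by algebraic independence. If $\gamma_{ij}\ne0$, the product $\ell_{it}u_{tj}$ has therefore been computed, so $i$ and $j$ are exposed. Thus $\Gamma$ involves only exposed indices. For such an index, $x_{t+1}(i)$ is $1$ if $i=p_{t+1}$ and $\xi_{i,t+1}$ otherwise.
\end{proof}

From now on, a correct program is run on $A_p$ with these answers and with $p$ uniformly random. The run up to the start of phase $t$ is determined by the random bits and by $p_1,\dots,p_t$.

\begin{lemma}[Length of the pivot search]\label{lem:search}
Let $1\le t\le n/2$. The probability that the program commits $p_{t+1}$ correctly after exposing fewer than $n/32$ indices in phase $t$ is at most $1/8$.
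\end{lemma}
\begin{proof}
Fix the random bits and $p_1,\dots,p_t$, and assume that the run reaches phase $t$. Then $p_{t+1}$ is uniform among at least $n/2$ indices. Simulate phase $t$, always answering as if $p_{t+1}$ were not exposed, until the program commits or has exposed $\lceil n/32\rceil$ indices. Let $X$ be the set of indices exposed or committed in this simulation. We have $|X|\le\lceil n/32\rceil\le n/16$.

If $p_{t+1}\notin X$, the real run agrees with the simulation, so the event in the statement does not occur. Finally, $p_{t+1}\in X$ has probability at most $1/8$.
\end{proof}

\section{Lower bound proof using hidden pivots}
\label{sec:proof}

To treat cache-oblivious programs at the same time, we execute one sequence of operations with two sizes of fast memory, and only the transfers differ. Let $\Ld$ be the number of loads with size $S_1$, and $\St$ the number of stores with size $S_2$. For a single machine, take $S_1=S_2=S$. We fix an integer $b$ and assume
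\begin{equation}\label{eq:hyp}
1\le b\le n/4,\qquad S_1\le nb/128,\qquad S_2\le2^{-12}n^2.
\end{equation}

\subsection{Part 1 - Decomposition into windows}

Divide the phases $1,\dots,\lfloor n/2\rfloor$ into \emph{windows} of $2b$ consecutive phases, discarding any remainder. There are $\lfloor n/(4b)\rfloor\ge n/(8b)$ windows.

Fix a window $J$, made of the phases $t_0+1,\dots,t_0+2b$, and let $\Ld_J$ and $\St_J$ count its loads and stores. Call the steps $t_0+1,\dots,t_0+b$ \emph{early} and the next $b$ steps \emph{late}.

For a late step $t$, a cell is \emph{prepared} if, at the start of phase $t-1$, one of its existing words contains a product of an early step. Let $\Pi_t$ be the set of prepared cells, with $\Pi_t=\emptyset$ if the run has already stopped. We use the start of phase $t-1$ because the program then knows nothing about $p_t$.

\subsection{Part 2 - Bound on the prepared cells}

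\begin{lemma}[Preparation costs stores]\label{lem:prep}
For a late step $t$, the probability that more than $n/64$ cells of $\Pi_t$ have $p_t$ as an index is at most $\frac18+2^{12}\,\E[\St_J]/n^2$.
\end{lemma}
\begin{proof}
A word that contains an early product was created during the window. If it still exists, it is in fast memory or was stored during the window. Hence $|\Pi_t|\le S_2+\St_J$. By~\eqref{eq:hyp} and Markov's inequality,
\[
\Pr\bigl[\,|\Pi_t|>2^{-11}n^2\,\bigr]\le2^{12}\,\E[\St_J]/n^2.
\]

Now fix the random bits and $p_1,\dots,p_{t-1}$. This fixes $\Pi_t$, while $p_t$ is uniform among at least $n/2$ indices. A cell has at most two indices. If $|\Pi_t|\le2^{-11}n^2$, the expected number of prepared cells with index $p_t$ is thus at most $4|\Pi_t|/n\le n/512$. This number exceeds $n/64$ with probability at most $1/8$.
\end{proof}

\subsection{Part 3 - Cost of the unprepared cells}

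\begin{lemma}[Waiting costs loads]\label{lem:wait}
Let $t$ be a late step. Suppose that at least $n/32$ indices are exposed in phase $t$, and that at most $n/64$ cells of $\Pi_t$ have $p_t$ as an index. Then phases $t-1$ and $t$ together contain at least $nb/128$ loads.
\end{lemma}
\begin{proof}
At least $n/64$ exposed indices $i$ satisfy $\{i,p_t\}\notin\Pi_t$. Take such an $i$ and an early step $k$. The cell $\{i,p_t\}$ is finished in phase $t$, from a word that contains $\ell_{ik}u_{kp_t}$. No word contained this product at the start of phase $t-1$, so it was formed by a Multiply during the two phases. That operation used a factor word of the cell $\{i,p_k\}$.

The cells $\{i,p_k\}$ are distinct, because $i\notin\{p_1,\dots,p_t\}$. Lemma~\ref{lem:anchor} gives at least $nb/64-S_1\ge nb/128$ loads.
\end{proof}

\subsection{Part 4 - Summing over the windows}

\begin{theorem}[Trade-off between loads and stores]\label{thm:trade}
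Under~\eqref{eq:hyp}, every correct classical program for any of the four rules satisfies
\[
\frac{\E[\Ld]}{n^2b}+\frac{b\,\E[\St]}{n^3}\ge2^{-17}.
\]
\end{theorem}
\begin{proof}
The run succeeds with probability at least $2/3$. By Lemmas~\ref{lem:search} and~\ref{lem:prep}, each late step of $J$ meets the hypotheses of Lemma~\ref{lem:wait} with probability at least
\[
\frac23-\frac18-\frac18-\frac{2^{12}\E[\St_J]}{n^2}=\frac5{12}-\frac{2^{12}\E[\St_J]}{n^2}.
\]
There are $b$ late steps, and each phase is charged by at most two of them. Therefore
\[
2\,\E[\Ld_J]\ge\frac{nb^2}{128}\left(\frac5{12}-\frac{2^{12}\E[\St_J]}{n^2}\right),
\]
which rearranges to
\[
\frac{2^8\,\E[\Ld_J]}{nb^2}+\frac{2^{12}\,\E[\St_J]}{n^2}\ge\frac5{12}.
\]
Summing over at least $n/(8b)$ windows and multiplying by $b/n$ gives
\[
\frac{2^8\,\E[\Ld]}{n^2b}+\frac{2^{12}\,b\,\E[\St]}{n^3}\ge\frac5{96}>2^{-5}.\qedhere
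\]
\end{proof}

\section{Results - New bounds for each factorization}
\label{sec:bounds}

Table~\ref{tab} summarizes the bounds for classical programs.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c}
Factorization & Old bound~\cite{BDHS} & New bound & Range\\\hline
Pivoted Cholesky & $\Omega(n^3/\sqrt S)$ & $\Theta(\Phi(n,S))$ & $S\le n^2$\\
Bunch--Kaufman & $\Omega(n^3/\sqrt S)$ & $\Theta(\Phi(n,S))$ & $S\le n^2$\\
LU, rook pivoting & $\Omega(n^3/\sqrt S)$ & $\Omega(\Phi(n,S))$ & $S\le n^2$\\
LU, complete pivoting & $\Omega(n^3/\sqrt S)$ & $\Theta(n^3)$ & $S\le n^2/128$\\
Column-pivoted QR & $\Omega(mn^2/\sqrt S)$ & $\Theta(mn^2)$ & $S\le mn/128$
\end{tabular}
\caption{I/O bounds for classical programs.}
\label{tab}
\end{table}

\subsection{Pivoted Cholesky, Bunch--Kaufman and rook pivoting}

\begin{theorem}[Tight I/O bound]\label{thm:main}
Let $S\le n^2$. Cholesky with diagonal pivoting and the Bunch--Kaufman factorization have I/O complexity $\Theta(\Phi(n,S))$. Rook pivoting has I/O complexity $\Omega(\Phi(n,S))$, and this cost is attained whenever its searches visit $O(n)$ rows and columns in total.
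\end{theorem}
\begin{proof}
The upper bounds are in Appendix~\ref{sec:blocked}.

If $S>2^{-12}n^2$, then $\Phi=O(n^2)$, and a successful run loads a word of every cell. Otherwise take $b=\lceil\max\{\sqrt n,128S/n\}\rceil$, which satisfies~\eqref{eq:hyp}. Since $b^2\ge n$, Theorem~\ref{thm:trade} gives
\[
\E[\Ld+\St]\ge2^{-17}n^3/b=\Omega\bigl(\min\{n^{5/2},n^4/S\}\bigr).
\]

The term $n^3/\sqrt S$ matters only when $S<n$. We check that the segment argument of~\cite{ITT,BDHS} applies to our model. In a successful run, trace each product in the first Finish of each cell back to one Multiply. This selects $\Omega(n^3)$ multiplications, with distinct triples $(i,j,p_k)$. Cut the run into segments of $S$ transfers.

In one segment, the operands of the selected multiplications belong to at most $2S$ cells, by Lemma~\ref{lem:anchor}. Each result belongs to a cell that is finished in the segment, or to a cell with a word that is created in the segment and outlives it. There are at most $2S$ cells of each kind. The three coordinate-plane projections of the set of triples thus have size $O(S)$. The Loomis--Whitney inequality~\cite{LW} bounds the size of a finite subset of $\mathbb Z^3$ by the square root of the product of these three sizes. A segment therefore contains $O(S^{3/2})$ selected multiplications, and the run makes $\Omega(n^3/\sqrt S)$ transfers.
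\end{proof}

For $n\le S\le n^2$, the ratio of $\Phi$ to the old bound is $\Theta(\min\{\sqrt{S/n},\,n/\sqrt S\})$. It reaches $\Theta(n^{1/4})$ at $S=n^{3/2}$.

The matrices $A_p$ are very ill-conditioned, which serves to defeat programs that try to predict pivots. Every order $p$ is also the diagonal pivot order of a diagonal matrix with distinct entries in $[1,2]$, and of its small perturbations. A Cholesky code whose transfers depend only on the pivot order pays the same cost on these well-conditioned matrices.

\subsection{Cache-oblivious programs}

A program is \emph{cache-oblivious}~\cite{FLPR} if its operations do not depend on $S$. Its transfers are chosen by an optimal replacement policy.

\begin{theorem}[Price of cache-obliviousness]\label{thm:obl}
Every correct cache-oblivious classical program for pivoted Cholesky or Bunch--Kaufman has worst-case expected I/O cost $\Omega(n^{1/3}\Phi(n,S))$ for some $S\le n^2$. There is such a program with cost $O(n^{1/3}\Phi(n,S))$ for all $S\le n^2$.
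\end{theorem}
\begin{proof}
Take $b=\lceil n^{2/3}\rceil$, $S_1=\lfloor nb/128\rfloor$ and $S_2=\lfloor2^{-12}n^2\rfloor$. Then $\Phi(n,S_1)=\Theta(n^{7/3})$ and $\Phi(n,S_2)=\Theta(n^2)$. By Theorem~\ref{thm:trade}, either $\E[\Ld]=\Omega(n^{8/3})$ with memory $S_1$, or $\E[\St]=\Omega(n^{7/3})$ with memory $S_2$. The upper bound is in Appendix~\ref{sec:blocked}.
\end{proof}

\subsection{LU with complete pivoting}

The textbook code scans the whole active matrix at each step, but an adaptive program might avoid most of this scan. We rule this out by hiding every other pivot in a single cell, with no trace in the rest of its row or column.

\begin{theorem}[Bound for complete pivoting]\label{thm:cp}
If $S\le n^2/128$, then LU with complete pivoting has I/O complexity $\Theta(n^3)$.
\end{theorem}
\begin{proof}
The textbook code gives the upper bound.

\emph{The input.} Let $T=\lfloor n/4\rfloor$. For $r=1,\dots,T$, draw a \emph{secret cell} $(\rho_r,\kappa_r)$ uniformly, with $\rho_r>T$ different from the earlier $\rho_s$ and $\kappa_r>T$ different from the earlier $\kappa_s$. There are always at least $n^2/4$ choices.

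Let all $\xi_{ir},\zeta_{jr}\in(1/4,1/2)$ be algebraically independent over $\mathbb Q$. Put $x_r(r)=1$, put $x_r(i)=0$ for $i\in\{1,\dots,r-1,\rho_1,\dots,\rho_{r-1}\}$, and put $x_r(i)=\xi_{ir}$ otherwise. Define $y_r$ in the same way from the $\kappa_s$ and the $\zeta_{jr}$. These two vectors depend only on the first $r-1$ secrets. The input is $M_1$, where
\[
M_r=\tau_r\,e_{\rho_r}e_{\kappa_r}^T+\sigma_r\,x_ry_r^T+M_{r+1}.
\]
The matrix $M_{T+1}$ is $\tau_{T+1}\operatorname{diag}(1,\frac12,\frac14,\dots)$, placed on the rows and columns above $T$ that no secret uses. The scales $\tau_1,\sigma_1,\tau_2,\sigma_2,\dots$ are positive rationals, each at most $10^{-4}$ times the preceding one.

\emph{The pivots.} The matrix $M_{r+1}$ vanishes in rows $\rho_r,r$ and in columns $\kappa_r,r$. Suppose that $A^{(2r-1)}=M_r$. Step $2r-1$ selects $(\rho_r,\kappa_r)$. On the remaining rows and columns it leaves
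\[
\sigma'_rx_ry_r^T+M_{r+1},\qquad\text{where }\ \sigma'_r=\frac{\sigma_r\tau_r}{\tau_r+\sigma_r\xi_{\rho_rr}\zeta_{\kappa_rr}}.
\]
Step $2r$ selects $(r,r)$ and leaves $M_{r+1}$. All pivots are unambiguous.

\emph{The answers.} Let $1\le r<T$. An inspection in phase $2r-1$ or $2r$ has the form $\Lambda=\Lambda_0+\Gamma(M_{r+1})$. Here $\Gamma(M)=\sum\gamma_{ij}M_{ij}$, the sum is over the cells active after step $2r$, and $\gamma_{ij}$ is the total coefficient of $a_{ij}$. The number $\Lambda_0$ is determined by $\Lambda$, the first $r$ secrets and the scales up to $\sigma_r$. We answer with the first nonzero number among
\[
\Lambda_0,\qquad\tau_{r+1}\gamma_{\rho_{r+1}\kappa_{r+1}},\qquad\sigma_{r+1}\Gamma(x_{r+1}y_{r+1}^T).
\]
If all three vanish, algebraic independence gives $\Gamma=0$, and the answer $0$ is exact. Phase $0$ is treated in the same way with $r=0$. From phase $2T-1$ on, we answer exactly. As in Lemma~\ref{lem:info}, the answers are valid if each scale is chosen small enough compared with the finitely many nonzero answers formed from the preceding scales.

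In phase $2r-1$, the answers do not depend on the next secret. To see this, view $\Lambda_0$ as a polynomial in those $\xi_{ir}$ and $\zeta_{jr}$ whose indices stay active after step $2r$, over the field generated by the other variables. No product of step $2r$ exists yet. The coefficient of $\xi_{ir}\zeta_{jr}$ is therefore $\gamma_{ij}\sigma_r+\gamma'_{ij}(\sigma_r-\sigma'_r)$ for some integer $\gamma'_{ij}$. Since $\sigma'_r/\sigma_r$ is irrational, $\Lambda_0=0$ implies $\Gamma=0$. So the answer is always $\Lambda_0$.

\emph{The cost.} Given the run up to the start of phase $2r$, the next secret is thus uniform among at least $n^2/4$ cells. Call a cell exposed when one of its anchored words is named in an inspection of this phase, listing the operands one at a time before the answer is given. The answers are the same for all choices of the secret that are not exposed.

Apply the simulation of Lemma~\ref{lem:search}, now with $|X|\le\lceil n^2/64\rceil\le n^2/32$. It shows that, with probability at least $2/3-1/8>1/2$, at least $n^2/64$ cells are exposed in phase $2r$. By Lemma~\ref{lem:anchor}, the expected number of loads is at least $\frac12(T-1)(n^2/64-S)=\Omega(n^3)$.
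\end{proof}

\subsection{QR with column pivoting}

Let $B$ be an $m\times n$ matrix with $m\ge n$. Column pivoting~\cite{BG} selects the same indices as diagonal pivoting on $B^TB$. The factor $R$, normalized to have a positive diagonal, is the corresponding Cholesky factor. Its entries are thus factor words for $B^TB$, and the partly or fully downdated squared column norms are sum words of diagonal cells.

We call a QR program \emph{classical} if it commits pivots as before and satisfies three conditions.
\begin{itemize}
\item It inspects only entries of $R$ and these squared norms.
\item It obtains $r_{tj}$, or a norm of column $j$ that accounts for step $t$, only after multiplying the Householder or Gram--Schmidt vector of step $t$ by at least $m-t+1$ entries of column $j$. This happens after the $t$-th commitment.
\item Each of those entries is an input word, or results from updating an earlier word for the same entry.
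\end{itemize}
This covers the Householder and Gram--Schmidt algorithms with any delay of the updates, including the blocked version in LAPACK~\cite{QSB}.

\begin{theorem}[Bound for column-pivoted QR]\label{thm:qr}
If $S\le mn/128$, then classical column-pivoted QR has I/O complexity $\Theta(mn^2)$.
\end{theorem}
\begin{proof}
The textbook code gives the upper bound. Let $R_p$ have rows $\sqrt{\delta_k}\,x_k^T$, and let $B=Q_0R_p$ for a fixed matrix $Q_0$ with orthonormal columns. Then $B^TB=A_p$.

Call $j$ exposed in phase $t$ once the multiplication in the second condition is done. The proof of Lemma~\ref{lem:info} applies unchanged, because a word containing $r_{tj}^2$ exists only if $j$ is exposed. Hence Lemma~\ref{lem:search} also applies. With probability more than $1/2$, a phase $1\le t\le n/2$ uses at least $(n/32)(m/2)$ distinct entries. By the third condition and the argument of Lemma~\ref{lem:anchor}, it then contains at least $mn/64-S\ge mn/128$ loads. Summing over $t$ gives the result.
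\end{proof}

The restriction on the operations matters. In exact arithmetic, forming $B^TB$ explicitly gives $R$ and the pivots with $O(mn^2/\sqrt S+\Phi)$ transfers when $S\le n^2$, although it squares the condition number.

\subsection{Complete pivoting beyond classical programs}

We now leave the classical model. Numbers belong to an ordered set $F$ of at most $2^w$ floating-point values, including $\pm\infty$, and the rounding map $\mathrm{fl}$ is monotone. A number or an index occupies $O(1)$ words. The \emph{reference algorithm} is right-looking elimination with complete pivoting and updates $a\leftarrow\mathrm{fl}(a-\mathrm{fl}(\ell u))$. It breaks ties by a fixed order on the cells and stops at a zero pivot.

\begin{theorem}[Communication-avoiding complete pivoting]\label{thm:fp}
Let $S\le n^2$. There is a deterministic algorithm that makes $O(n^3w^{2/3}/S^{1/6})$ transfers and runs in time polynomial in $n$ and $w$, with the following property. On every finite input for which the reference algorithm does not overflow, it returns exactly the same pivots and factors.
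\end{theorem}

The proof is in Appendix~\ref{sec:fp}. The algorithm evaluates the update recurrence on guessed values of the entries, and reads an entry only when its guesses fail to exclude it as a pivot.

\section{Related work}
\label{sec:rel}

\paragraph{I/O lower bounds} Hong and Kung~\cite{HK} introduced the two-level model. Irony et al.~\cite{ITT} and Ballard et al.~\cite{BDHS} developed the geometric argument that gives $\Omega(n^3/\sqrt S)$. The latter allow pivots to be found during the run, but their bound takes no advantage of this. The hourglass bounds of~\cite{EILR} concern kernels with fixed dependencies, such as unpivoted QR, and exclude recomputation.

Our accounting of earlier writes against later reads is in the spirit of the chronogram method~\cite{FS}. The choice between updating everything and waiting for a query also underlies the hinted matrix--vector conjectures of van den Brand et al.~\cite{BNS}. Alman and Vassilevska Williams~\cite{AV} recently improved on both options for thin products, using algebraic methods that lie outside our model.

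\paragraph{Pivoting with less communication} Partial pivoting is treated in~\cite{Toledo,SMLU}. Tournament pivoting~\cite{DGGX}, the block Aasen factorization~\cite{Aasen} and randomized complete pivoting~\cite{MG} reduce the cost of pivoting by changing the pivots. Armstrong and Damle~\cite{AD} keep the pivots of column-pivoted QR and obtain gains on suitably structured wide matrices. They use tentative pivots, so our bounds do not apply to their method. The cubic cost of particular codes that scan the active matrix at every step is well known; see, for example,~\cite{PAT}.

\paragraph{Limits of cache-obliviousness} Bilardi and Peserico~\cite{BP} constructed dependency graphs that have no schedule optimal for all memory hierarchies. Brodal and Fagerberg~\cite{BF} proved separations for sorting and permuting. Theorem~\ref{thm:obl} gives a tight polynomial separation for standard library routines, with transfers of single words.

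\section{Conclusion}

We determined the I/O complexity of classical programs for pivoted Cholesky, Bunch--Kaufman, complete pivoting and column-pivoted QR. None of these factorizations, nor rook pivoting, attains the general lower bound at all memory sizes. For the first two, the blocked algorithms already in use are optimal when the block size is of order $\max\{\sqrt n,S/n\}$. For unrestricted floating-point programs, complete pivoting does admit a polynomial saving. The best exponent of $S$ in that setting remains open, as does the possibility of such a saving with only $O(n^3)$ arithmetic.

\appendix

\section{Upper bounds - blocked algorithms}
\label{sec:app}

\subsection{Algorithm for Cholesky, Bunch--Kaufman and rook pivoting}
\label{sec:blocked}

We use the standard blocked algorithm~\cite{LAPACK,HHL} and choose its block size $b$. The steps are grouped in blocks of $b$, or $b+1$ if a block ends with a $2\times2$ pivot. The stored active matrix is up to date at the start of a block and is not modified during it. The factor words computed in the block form a \emph{panel} of $O(nb)$ words.

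When the rule needs a row or column of the current matrix, we form it from the stored one and the panel. This costs $O(nb)$ transfers. It costs only $O(n)$ if $S\ge Cnb$ for a suitable constant $C$, since the panel then stays in fast memory. Diagonal pivoting needs one column per step, and maintains a copy of the diagonal at cost $O(n)$ per step. Bunch--Kaufman needs at most two columns per step. For rook pivoting we have assumed $O(n)$ rows and columns in total.

At the end of a block, one matrix product updates the active matrix. With the cache-oblivious multiplication of~\cite{FLPR}, it costs $O(n^2+n^2b/\sqrt S)$ transfers. The total is
\[
O\left(\frac{n^3}{\sqrt S}+\frac{n^3}{b}+n^2b\right)\ \text{ in general,}\qquad
O\left(\frac{n^3}{\sqrt S}+\frac{n^3}{b}\right)\ \text{ if }S\ge Cnb.
\]

For Theorem~\ref{thm:main}, take $b=\lceil\sqrt n\,\rceil$ if $S\le2Cn^{3/2}$, and $b=\lfloor S/(Cn)\rfloor$ otherwise. Both choices give $O(\Phi)$.

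For Theorem~\ref{thm:obl}, take $b=\lceil n^{2/3}\rceil$ for every $S$. If $S<Cnb$, the cost is $O(n^3/\sqrt S+n^{8/3})$, while $\Phi=\Omega(n^{7/3})$. Otherwise the cost is $O(n^3/\sqrt S+n^{7/3})$, while $\Phi\ge n^2$. The ratio is $O(n^{1/3})$ in both cases.

\subsection{Algorithm for floating-point complete pivoting}
\label{sec:fp}

We prove Theorem~\ref{thm:fp}. Past maxima give bounds on the stored entries, and we extrapolate these bounds by doubling, as in unbounded search~\cite{BY}. Larsen and Williams~\cite{LaW} likewise combine past answers with a list of exceptions to avoid reading a Boolean matrix.

\paragraph{Tiles, blocks and epochs} Let $d=\lfloor c\sqrt S\rfloor$ for a small constant $c$. If $w>\sqrt d$, the reference algorithm already meets the bound, so assume $w\le\sqrt d$. Put $P=\lceil(dw)^{1/3}\rceil$ and $b=P^2\le4d$.

Cut the matrix into tiles of side at most $d$. Group the steps into blocks of $b$ steps, and each block into $P$ \emph{epochs} of $P$ steps. The stored matrix is updated only at the end of a block, with the operations of the reference algorithm in their original order for each cell. At each step we find the maximum of every tile, and then take the largest of these. Fix a tile and a block.

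\paragraph{Keys} Let $a_e$ be the stored value of an active cell $e$. Its value at step $s$ of the block is $f_{e,s}(a_e)$, where $f_{e,s}:F\to F$ is the composition of the pending updates. This map is nondecreasing, because rounding is monotone.

Define the \emph{key} $K_{e,s}(z)=(|f_{e,s}(z)|,e)$. Keys are ordered lexicographically, with the cells ordered by tie-breaking priority. We must find $K^*_s=\max_eK_{e,s}(a_e)$ over the active cells of the tile. The set
\[
I_{e,s}=\{z\in F: K_{e,s}(z)\le K^*_s\}
\]
is an interval that contains $a_e$. Once $K^*_s$ is known, its endpoints can be found by binary search without reading $a_e$.

The \emph{history} of the tile consists of the panel entries in its rows and columns, its earlier maxima in the block, and its active indices. It has $O(db)$ words. For every active cell, it determines the current map $f_{e,s}$ and all the earlier intervals.

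\paragraph{Guesses} Number the elements of $F$ by consecutive integers in increasing order. The arithmetic on guesses below refers to this numbering. Let $y_{e,s}=\max I_{e,s}$. During an epoch, let $h_e$ be the minimum of $y_{e,s}$ over the steps of the earlier epochs of the block, with $h_e=\max F$ in the first epoch. Thus $a_e\le h_e$.

The \emph{upper guess} $g_e$ equals $h_e$ at the start of an epoch. After step $s$, it changes by the rule
\[
\text{if }y_{e,s}<g_e,\quad\text{then }\ g_e\leftarrow\max\{\min F,\ h_e-2(h_e-y_{e,s})\}.
\]
The \emph{lower guess} $g'_e$ is defined symmetrically from the lower endpoints. The guesses are determined by the history, so they are never written to slow memory.

A \emph{watch list}, emptied at the start of each epoch, holds pairs $(e,a_e)$. We maintain the invariant that every active cell outside the list satisfies $g'_e\le a_e\le g_e$. It holds at the start of each epoch.

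\paragraph{One step}
\begin{enumerate}
\item Load the history and the watch list, and recompute the guesses. Compute the true keys of the active cells on the list.
\item For every other active cell, compute $\beta_e=\max\{K_{e,s}(g'_e),K_{e,s}(g_e)\}$. By the invariant and monotonicity, $\beta_e\ge K_{e,s}(a_e)$.
\item Visit these cells in decreasing order of $\beta_e$. While $\beta_e$ exceeds every true key found so far, \emph{probe} $e$: load $a_e$ and compute its key. The largest key found is $K^*_s$.
\item Update the guesses. Add to the list each probed cell that violates one of its new guesses. Store the list and $K^*_s$.
\end{enumerate}
This uses $O(d^2+db)=O(d^2)$ words of fast memory, which is at most $S$ for small $c$.

Keys of distinct cells are distinct. The probed cells are therefore the unlisted cells with $\beta_e>K^*_s$, together with at most one more, the maximizer. For an unlisted cell, we have $g'_e\le a_e\le g_e$ and $a_e\in I_{e,s}$. So $\beta_e>K^*_s$ holds exactly when $g_e>\max I_{e,s}$ or $g'_e<\min I_{e,s}$, that is, exactly when a guess changes. In particular, every unlisted cell whose guess changes has been probed, and the invariant is preserved.

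\paragraph{Cost of the probes} A change of $g_e$ either increases $h_e-g_e$ from a value $\Delta$ to at least $2\Delta+2$, or sets $g_e=\min F$, after which it cannot change again in the epoch. Each guess thus changes at most $w+1$ times per epoch. Over the $P$ epochs of a block, there are $O(wd^2P)$ probes.

\paragraph{Cost of the watch list} Suppose that $e$ joins the list at step $s$ because $a_e$ exceeds its new upper guess. Then $a_e>2y_{e,s}-h_e$, so
\[
0\le y_{e,s}-a_e<\tfrac12(h_e-a_e).
\]
In the next epoch, $h_e$ is at most $y_{e,s}$. The nonnegative integer $h_e-a_e$ is initially below $2^w$, never increases during the block, and is more than halved after each such event. Counting both guesses, a cell joins the list at most $2w$ times per block. Each stay lasts at most $P$ steps. The list therefore causes $O(wd^2P)$ transfers per block.

\paragraph{Total cost} Reading the history costs $O(db^2)=O(dP^4)$ per block, and updating the tile at the end of the block costs $O(d^2)$. Dividing by $b=P^2$, the cost per tile and per step is
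\[
O\left(wd^2/P+dP^2\right)=O\left(d^{5/3}w^{2/3}\right).
\]
There are $O(n^2/d^2)$ tiles and $O(n/b)$ blocks, which gives $O(n^3w^{2/3}/d^{1/3})=O(n^3w^{2/3}/S^{1/6})$ transfers.

After each pivot is chosen, its row and column are computed from the stored matrix and the panel with $O(nb)$ transfers. The total $O(n^2b)$ is within the bound, because $d\le n$. These entries are the values $f_{e,s}(a_e)$, so by induction on the steps the pivots and factors equal those of the reference algorithm.

Finally, recomputing the guesses takes $O(b)$ binary searches per cell and step, each with $O(w)$ evaluations of at most $b$ updates. The algorithm thus performs $O(n^3wb^2)$ operations, which is polynomial in $n$ and $w$. \qed

\end{document}
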